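\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BarC}{Bar}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ecal}{\mathcal E}

\title{A genericity theorem for tilting complexes}
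\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a $p'$-group acting on an abelian $p$-group $P$, and let $k$ be algebraically closed of characteristic $p$. We show that, once the cyclic factors of $P$ are large enough, the poset of all tilting complexes over $k[P\rtimes E]$ depends only on the action of $E$ on the Frattini quotient of $P$. The isomorphism of posets preserves the terms of the complexes. For homocyclic $P$ we find the exact exponent from which this holds; for a Weyl group the threshold is the Coxeter number. This extends multiplicity independence from blocks of finite and tame type to wild blocks of any rank, and shows that all perverse tilts stabilise at the same time. We then remove the coprimality assumption, and prove that the finite groups with a normal abelian $p$-subgroup of bounded rank and index have only finitely many posets of tilting complexes.
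\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The algebras derived equivalent to a finite-dimensional algebra $A$ are the endomorphism rings of its tilting complexes. Aihara and Iyama \cite{AI} ordered these complexes, and when $A$ is symmetric the resulting poset $\tilt A$ encodes all tilting mutations. For most blocks of finite groups this poset is far too large to be listed. Nevertheless, two lines of work suggest that it should be insensitive to the size of the defect group.

The first is known as multiplicity independence. Adachi, Aihara and Chan \cite{AAC} found that the two-term tilting complexes over a Brauer graph algebra do not depend on its multiplicities. Eisele, Janssens and Raedschelders \cite{EJR} explained this by showing that two-term silting complexes are unaffected by factoring out central nilpotent elements. Longer complexes need other methods. Eisele \cite{Eis} proved that two blocks with equally many simple modules have isomorphic posets of tilting complexes if their defect groups are both cyclic, both dihedral or, with one possible exception, both quaternion. All these blocks have finite or tame representation type.

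The second concerns Brou\'e's abelian defect group conjecture. In a series of finite reductive groups one meets Brauer correspondents $k[P\rtimes E]$ in which the reflection group $E$ is fixed, while $P$ is homocyclic of varying exponent. The derived equivalences are expected to be perverse \cite{CrR}, and one wants their numerical effect to be \emph{generic}, that is, independent of the exponent. In work described in \cite{Rou}, Craven and Rouquier approach this by degenerating $kP$ to the tensor product of a symmetric and an exterior algebra. As far as we are aware, this gives stabilisation for one perversity function at a time, for sufficiently large exponent.

Both lead to the same problem. \emph{Is there a single exponent from which on the whole poset $\tilt k[P\rtimes E]$ is constant, and if so, which one?} In this article we solve this problem. To state the answer, we call a bijection between the presilting complexes over two algebras a \emph{matching} if it preserves direct sums, silting complexes, the order, mutation, the terms of the complexes, and endomorphism rings up to central nilpotent elements (Definition~\ref{def:matching}).

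\begin{theorem}[see Theorems~\ref{thm:generic} and~\ref{thm:sharp}]\label{intro:A}
Let a $p'$-group $E$ act on homocyclic $p$-groups $P$ and $P'$ of exponents $q<q'$, whose Frattini quotients give the same $kE$-module $V$. Let $I$ be the ideal of the symmetric algebra $S(V)$ generated by the homogeneous invariants of positive degree. There is a matching between $k[P\rtimes E]$ and $k[P'\rtimes E]$ if and only if $v^q\in I$ for all $v\in V$. In particular
\[
\tilt k[P\rtimes E]\cong \tilt k[P'\rtimes E]\qquad\text{whenever } q\geq |E|.
\]
\end{theorem}

If $E$ is an irreducible Weyl group, the condition says that $q$ is at least the Coxeter number. We prove sufficiency for arbitrary abelian $P$ and for twisted group algebras, so it applies to blocks with normal abelian defect groups. We also show that the derived equivalent algebras come in families in which, as for Brauer tree algebras, the exponent enters only through central relations (Theorem~\ref{thm:order}).

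The proof has two steps. First, instead of factoring out central nilpotent elements we pass to their Koszul complex, which does not change the silting poset. We claim no novelty for this step. Lifting results of this kind are due to Rickard \cite{Ric}, Eisele \cite{Eis} and Gnedin \cite{Gne}, and for dg algebras to Nasseh and Sather-Wagstaff \cite{NSW} and Fushimi \cite{Fus}. Section~\ref{sec:koszul} contains a direct proof of the version we need. The second step is to show that the Koszul complex of $k[P\rtimes E]$ on the invariants of $E$ forgets the exponent of $P$.

This second step has a variant in which the acting group may have order divisible by $p$.

\begin{theorem}[see Theorem~\ref{thm:space}]
Let $\Gamma$ be a profinite group with an open normal subgroup $T\cong\Z_p^r$ of index $m$. Then there is a matching between any two of the group algebras $k[\Gamma/p^nT]$ with $p^n>r(m-1)$.
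\end{theorem}

From the same argument we get a finiteness theorem.

\begin{theorem}[see Theorem~\ref{thm:finite}]
Fix $p$, $r$ and $m$. As $G$ runs through the finite groups with a normal abelian $p$-subgroup of rank at most $r$ and index at most $m$, only finitely many posets $\tilt kG$ occur.
\end{theorem}

Section~\ref{sec:blocks} contains the consequences for blocks and perverse equivalences, along with some examples. Our theorems concern the local side of Brou\'e's conjecture. We transfer them to other blocks with abelian defect groups only where that conjecture holds.

\section{Preliminaries}

We fix an algebraically closed field $k$ of characteristic $p>0$. Modules over algebras are right modules. All dg algebras are $k$-algebras concentrated in degrees $\leq 0$, with a differential of degree $1$. Ordinary algebras are placed in degree $0$. We write $[a,b]$ for the graded commutator.

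For a dg algebra $B$ we denote by $\per B$ the thick subcategory of the derived category generated by $B$. If $B$ is finite-dimensional, this is a Krull--Schmidt category with finite-dimensional morphism spaces. Induction along a quasi-isomorphism $B\to B'$ is an equivalence $\per B\to\per B'$, see \cite{Kel}.

\subsection{Silting objects}
Let $B$ be a finite-dimensional dg algebra. The facts recalled in this subsection can be found in \cite[Section~2]{AI}.

\begin{definition}
For $X,Y\in\per B$ we write $X\geq Y$ if $\Hom(X,Y[i])=0$ for all $i>0$. The object $X$ is
\begin{enumerate}
\item \emph{presilting} if $X\geq X$,
\item \emph{silting} if moreover $\thick X=\per B$.
\end{enumerate}
\end{definition}

The relation $\geq$ is a partial order on the set $\silt B$ of isomorphism classes of basic silting objects. Over a symmetric algebra $A$, for instance a twisted group algebra, all silting complexes are tilting, and we write $\tilt A$ for $\silt A$.

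Let $T=T_1\oplus\dots\oplus T_l$ be a basic silting object with indecomposable $T_i$, and let $J\subseteq\{1,\dots,l\}$. The \emph{mutation} $\mu_J(T)$ is obtained by replacing each $T_j$ with $j\in J$ by the cone of its minimal left $\add(\bigoplus_{i\notin J}T_i)$-approximation. These cones are indecomposable, and $\mu_J(T)$ is again a basic silting object. Using a non-minimal approximation only adds summands $T_i$ with $i\notin J$ to the cone.

A perfect complex $X$ over a finite-dimensional algebra is isomorphic to an essentially unique minimal complex of projectives. By the \emph{terms} of $X$ we mean those of this minimal complex. The projective cover of a simple module $U$ occurs in degree $-i$ with multiplicity
\begin{equation}\label{eq:terms}
\dim_k\Hom(X,U[i]).
\end{equation}

\begin{definition}\label{def:matching}
Let $A$ and $A'$ be finite-dimensional algebras whose simple modules have been identified. A \emph{matching} between $A$ and $A'$ is a bijection $X\mapsto X'$ between their isomorphism classes of presilting complexes with the following properties.
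\begin{enumerate}
\item It commutes with direct sums, and $X$ is silting if and only if $X'$ is.
\item We have $X\geq Y$ if and only if $X'\geq Y'$.
\item It commutes with all mutations $\mu_J$, summand by summand.
\item The complexes $X$ and $X'$ have the same terms.
\item The algebras $\End(X)$ and $\End(X')$ become isomorphic after factoring out suitable ideals generated by central nilpotent elements.
\end{enumerate}
\end{definition}

In particular, a matching restricts to an isomorphism of posets $\silt A\cong\silt A'$.

\subsection{Cell modules}
Let $B$ still be finite-dimensional. A \emph{cell module} is a dg $B$-module whose underlying graded module is a finite direct sum of shifts of modules $eB$, where the $e\in B^0$ are idempotents.

\begin{lemma}\label{lem:cell}
Cell modules are homotopically projective and perfect. Every object of $\per B$ is isomorphic to a cell module.
\end{lemma}
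\begin{proof}
Given a cell module, let $X_j$ be the sum of those summands whose generator has degree at least $j$. Since $B$ lives in non-positive degrees, the differential maps a generator of degree $j$ into $X_{j+1}$. So the $X_j$ form a finite filtration by dg submodules, split as a filtration of graded modules, whose subquotients are sums of dg modules $eB[-j]$. This proves the first claim.

Cell modules are closed under shifts and cones. As idempotents lift along $B^0\to H^0(B)$, every object of $\add B$ is isomorphic to a cell module. Finally, $B$ is a silting object, so every object of $\per B$ is an iterated extension of shifts of objects of $\add B$ \cite[Section~2]{AI}.
\end{proof}

\subsection{Koszul complexes and crossed products}
Let $B$ be any dg algebra and let $z\in B^0$ be central. The \emph{Koszul complex} $K(z;B)=B\oplus\xi B$ is the dg algebra obtained by adjoining a graded-central element $\xi$ of degree $-1$ with $\xi^2=0$ and $d\xi=z$. For a sequence $\mathbf z=(z_1,\dots,z_s)$ we define $K(\mathbf z;B)$ by iteration, and call the new generators $\xi_1,\dots,\xi_s$. As a complex, $K(z;B)$ is the cone of multiplication by $z$. Hence forming Koszul complexes preserves quasi-isomorphisms.

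Let a finite group $H$ act on a graded-commutative dg algebra $D$, and let $c$ be a normalised $2$-cocycle of $H$ with values in $(D^0)^\times$. The \emph{crossed product} is the dg algebra
\[
D*_cH=\bigoplus_{h\in H}Du_h,\qquad u_ha=h(a)u_h,\quad u_gu_h=c(g,h)u_{gh},\quad du_h=0.
\]
An equivariant quasi-isomorphism $D\to D'$ induces a quasi-isomorphism $D*_cH\to D'*_cH$, where we keep the letter $c$ for the image of the cocycle. If $\mathbf f$ is a sequence of $H$-invariant elements of $D^0$, then these are central in $D*_cH$, and
\[
K(\mathbf f;D*_cH)=K(\mathbf f;D)*_cH.
\]

\section{Koszul complexes on central elements}\label{sec:koszul}

In this section $B$ is a finite-dimensional dg algebra and $z\in B^0$ is central and nilpotent. We put $B'=K(z;B)$ and consider the induction functor $F\colon\per B\to\per B'$.

\begin{lemma}\label{lem:hom}
Let $X,Y\in\per B$. Then $X\geq Y$ if and only if $FX\geq FY$. In this case $F$ induces an isomorphism
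\[
\Hom(X,Y)/z\Hom(X,Y)\cong\Hom(FX,FY).
\]
\end{lemma}
\begin{proof}
We may take $X$ and $Y$ to be cell modules. The complex $\Hom^\bullet_{B'}(FX,FY)$ is then the cone of multiplication by $z$ on $\Hom^\bullet_B(X,Y)$. Writing $H^i=\Hom(X,Y[i])$, we get exact sequences
\[
0\to H^i/zH^i\to\Hom(FX,FY[i])\to\ker(z\colon H^{i+1}\to H^{i+1})\to0.
\]
Since $z$ is nilpotent, $H^i/zH^i=0$ forces $H^i=0$. Both statements follow.
\end{proof}

The next proposition is a form of the lifting theorem of \cite{NSW}.

\begin{proposition}\label{prop:lift}
If $Y\in\per B'$ and $\Hom(Y,Y[2])=0$, then $Y\cong FX$ for some $X\in\per B$.
\end{proposition}
\begin{proof}
Note that $B'$ and $B$ agree in degree $0$. By Lemma~\ref{lem:cell} we may therefore assume that the graded module underlying $Y$ is $M'=M\oplus\xi M$, where $M$ is a finite sum of shifts of graded modules $eB$. Let $\Ecal$ be the graded endomorphism algebra of $M$. That of $M'$ is $\Ecal\oplus\xi\Ecal$, with $\xi$ graded-central.

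Call a $k$-linear map of degree $1$ on a graded module a \emph{predifferential} if it satisfies the Leibniz rule. If $\partial$ is a predifferential on $M$, then $\partial^2\in\Ecal^2$, and $[\partial,a]\in\Ecal$ for all $a\in\Ecal$. We extend $\partial$ to $M'$ by the rule $[\partial,\xi]=z$. Every predifferential on $M'$ is of the form $D=\partial-\xi v$, with $\partial$ a predifferential on $M$ and $v\in\Ecal^2$. For $a\in\Ecal^1$ and $b\in\Ecal^2$ one has
\begin{align}
D^2&=\partial^2-zv+\xi[\partial,v],\label{eq:square}\\
[D,a+\xi b]&=[\partial,a]+zb-\xi\bigl([\partial,b]+[v,a]\bigr).\label{eq:boundary}
\end{align}

We claim that for each $n\geq1$ there are a predifferential $\partial$ on $M$ and some $u\in\Ecal^2$ with
\begin{equation}\label{eq:stage}
\partial^2=z^nu,\qquad[\partial,u]=0,\qquad Y\cong(M',\,\partial-\xi z^{n-1}u).
\end{equation}
For $n=1$ this follows from \eqref{eq:square}. Assume \eqref{eq:stage}, and put $v=z^{n-1}u$ and $D=\partial-\xi v$. Then $[D,u]=0$. As $\Hom(Y,Y[2])=0$, the cocycle $u$ is a coboundary. By \eqref{eq:boundary} there are $a\in\Ecal^1$ and $b\in\Ecal^2$ with
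\[
u=[\partial,a]+zb,\qquad[\partial,b]+[v,a]=0.
\]
Define $\partial'=\partial-z^na$ and $u'=b+z^{n-1}a^2$. Then
\[
\partial'^2=z^n(u-[\partial,a])+z^{2n}a^2=z^{n+1}u'.
\]
Since $[\partial,a^2]=[[\partial,a],a]=[u-zb,a]$, we also get
\[
[\partial',u']=[\partial,b]+[v,a]-z^n[b,a]-z^n[a,b]=0.
\]
Finally, put $w=z^{n-1}a$ and $D'=\partial'-\xi z^nu'$. We have $\partial'=\partial-zw$ and $z^nu'=v-[\partial,w]+zw^2$, and therefore
\[
D'(1+\xi w)=\partial-\xi v+\xi w\partial=(1+\xi w)D.
\]
So the invertible element $1+\xi w$ is an isomorphism $(M',D)\to(M',D')$. This proves \eqref{eq:stage} for $n+1$.

Now take $n$ with $z^{n-1}=0$. Then \eqref{eq:stage} says that $X=(M,\partial)$ is a cell module and that $Y\cong FX$.
\end{proof}

\begin{theorem}\label{thm:koszul}
The functor $F$ induces a bijection between the isomorphism classes of presilting objects of $\per B$ and of $\per B'$. This bijection has properties (1)--(3) of Definition~\ref{def:matching}.
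\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hom} and Proposition~\ref{prop:lift} the map is well defined and surjective, and it satisfies (2). Suppose that $X$ and $Y$ are presilting and $FX\cong FY$. Then $X\geq Y\geq X$, so an isomorphism and its inverse lift to maps $a\colon X\to Y$ and $b\colon Y\to X$. Both $ab$ and $ba$ are congruent to the identity modulo $z$, hence invertible. So the map is injective.

If $X$ generates $\per B$, then $FX$ generates $\per B'$. Conversely, suppose that $B'\in\thick FX$. The restriction of $FX$ to $B$ is the cone of $z$ on $X$, and the restriction of $B'$ is the cone of $z$ on $B$. Thus the latter cone lies in $\thick X$. By the octahedral axiom so does the cone of $z^n$ on $B$, which is $B\oplus B[1]$ for large $n$. This proves (1).

Let $T$ be a basic silting object. By Lemma~\ref{lem:hom} the functor $F$ is full on $\add T$. It therefore takes the approximations defining $\mu_J(T)$ to approximations. The cone of each of them is indecomposable and presilting, so its image under $F$ has a local endomorphism ring. This image contains the corresponding summand of $\mu_J(FT)$ as a direct summand, and is thus isomorphic to it. This proves (3).
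\end{proof}

We will use this theorem through the following criterion.

\begin{corollary}\label{cor:criterion}
Let $A$ and $A'$ be finite-dimensional algebras with sequences $\mathbf z$ and $\mathbf z'$ of central nilpotent elements. Suppose that $K(\mathbf z;A)$ and $K(\mathbf z';A')$ are linked by a zigzag of quasi-isomorphisms of dg algebras. Identify the simple modules by means of the induced isomorphism $A/(\mathbf z)\cong A'/(\mathbf z')$ on $H^0$. Then there is a matching between $A$ and $A'$.
\end{corollary}
\begin{proof}
Consider the functors
\[
\per A\longrightarrow\per K(\mathbf z;A)\simeq\per K(\mathbf z';A')\longleftarrow\per A'.
\]
Repeated use of Theorem~\ref{thm:koszul} gives a bijection $X\mapsto X'$ with properties (1)--(3). Repeated use of Lemma~\ref{lem:hom} gives $\End(X)/(\mathbf z)\cong\End(X')/(\mathbf z')$, which is (5). A simple module $U$ is a dg module over every algebra in the zigzag, through $H^0$. By adjunction, none of the induction functors involved changes the numbers \eqref{eq:terms}. This gives (4).
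\end{proof}

\section{Coprime actions on abelian $p$-groups}\label{sec:coprime}

We now fix a finite $p'$-group $E$, a normalised cocycle $\alpha\in Z^2(E,k^\times)$ and a $kE$-module $V$ of dimension $r$. Let $S=S(V)$ be the symmetric algebra, and let $I$ be the ideal generated by the homogeneous invariants of positive degree. We choose such invariants $\mathbf f=(f_1,\dots,f_s)$ which generate $I$.

By a \emph{group of type $V$} we mean a finite abelian $p$-group $P$ with an action of $E$ and an isomorphism of $kE$-modules $k\otimes P/P^p\cong V$. We put
\[
A_P=kP*_\alpha E.
\]
This is a twisted group algebra of $P\rtimes E$. Its simple modules are those of $k*_\alpha E$, and we always use this to identify the simple modules for different $P$.

\subsection{Generic groups}
Since the action is coprime, $P$ is a direct product of $E$-stable homocyclic subgroups $P_j$ \cite[Theorem~5.2.2]{Gor}. We fix such a decomposition and write $q_j$ for the exponent of $P_j$. On $P_j/P_j^p\subseteq V$ the map $v\mapsto v^{q_j}\in S$ is $\F_p$-linear and $E$-equivariant. These maps therefore extend to an element
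\[
\phi_P\in\Hom_E(V,S).
\]

\begin{lemma}\label{lem:presentation}
There is an $E$-equivariant isomorphism of algebras $kP\cong S/(\phi_P(V))$.
\end{lemma}
\begin{proof}
We may assume that $P$ is homocyclic of exponent $q$. Let $\mathfrak a$ be the augmentation ideal of $\F_pP$. The map $\mathfrak a\to\mathfrak a/\mathfrak a^2\cong P/P^p$ has an equivariant section by Maschke's theorem. This gives an equivariant surjection $S\to kP$. It kills $\phi_P(V)$, because $x^q=0$ for all $x\in\mathfrak a$. Both $kP$ and $S/(\phi_P(V))$ have dimension $q^r$.
\end{proof}

\begin{definition}
A group $P$ of type $V$ is \emph{generic} if $\phi_P(V)\subseteq I$.
\end{definition}

Every $v\in V$ is a root of the polynomial $\prod_{g\in E}(X-g(v))$, whose coefficients are invariant. Hence $v^{|E|}\in I$. So $P$ is generic as soon as all $q_j$ are at least $|E|$.

\begin{theorem}\label{thm:generic}
If $P$ and $P'$ are generic groups of type $V$, then there is a matching between $A_P$ and $A_{P'}$. In particular $\tilt A_P\cong\tilt A_{P'}$.
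\end{theorem}
\begin{proof}
For $\phi\in\Hom_E(V,S)$ let $D_\phi=S\otimes\Lambda(V)$ be the dg algebra which has $S$ in degree $0$ and exterior generators $\eta_v$ of degree $-1$, depending linearly on $v\in V$, with $d\eta_v=\phi(v)$. The group $E$ acts diagonally on $D_\phi$.

The map $\phi_P$ takes a suitable basis of $V$ to powers of the same basis vectors, and these form a regular sequence. By Lemma~\ref{lem:presentation} we get an equivariant quasi-isomorphism $D_{\phi_P}\to kP$. The $f_j$ map to central nilpotent elements of $A_P$, and we obtain a quasi-isomorphism
\[
K(\mathbf f;D_{\phi_P})*_\alpha E\longrightarrow K(\mathbf f;A_P).
\]

The map $S^{\oplus s}\to I$ given by $\mathbf f$ is an equivariant surjection, and $V$ is a projective $kE$-module. As $P$ is generic, we can therefore write
\begin{equation}\label{eq:split}
\phi_P=\sum_{j=1}^sf_j\gamma_j\qquad\text{with }\gamma_j\in\Hom_E(V,S).
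\end{equation}
As graded algebras, $K(\mathbf f;D_{\phi_P})$ and $K(\mathbf f;D_0)$ are both the exterior algebra over $S$ of the free module $(S\otimes V)\oplus\bigoplus_jS\xi_j$. Consider the automorphism of this module given by
\[
\eta_v\mapsto\eta_v+\sum_{j=1}^s\gamma_j(v)\xi_j,\qquad\xi_j\mapsto\xi_j.
\]
It is equivariant. In $K(\mathbf f;D_0)$ the differential of the image of $\eta_v$ is $\sum_j\gamma_j(v)f_j=\phi_P(v)$. So we get an equivariant isomorphism of dg algebras $K(\mathbf f;D_{\phi_P})\cong K(\mathbf f;D_0)$.

Doing the same for $P'$, we arrive at quasi-isomorphisms
\[
K(\mathbf f;A_P)\longleftarrow K(\mathbf f;D_0)*_\alpha E\longrightarrow K(\mathbf f;A_{P'}).
\]
They commute with the projections onto $k*_\alpha E$, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{remark}
The passage from $D_{\phi_P}$ to $D_0$ is the degeneration of Craven and Rouquier \cite{Rou}. The proof shows that it becomes trivial after adjoining the $\xi_j$. Changes of variables in Koszul complexes are used in a similar way in commutative algebra, for instance in \cite{AvI}.

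If $E$ acts on $V$ as a reflection group, we can take $\mathbf f$ to be a regular sequence. Then $K(\mathbf f;D_0)\to S/I\otimes\Lambda(V)$ is a quasi-isomorphism. So the generic poset is the silting poset of the finite-dimensional algebra $(S/I\otimes\Lambda(V))*_\alpha E$, with the exterior generators in degree $-1$ and zero differential.
\end{remark}

\subsection{The threshold is exact}
For untwisted group algebras and homocyclic groups, Theorem~\ref{thm:generic} has a converse.

\begin{theorem}\label{thm:sharp}
Let $\alpha=1$, and let $P$ and $P'$ be homocyclic groups of type $V$ with exponents $q<q'$. There is a matching between $A_P$ and $A_{P'}$ if and only if $v^q\in I$ for all $v\in V$.
\end{theorem}
\begin{proof}
Put $V^{[q]}=\{v^q\mid v\in V\}=\phi_P(V)$. If $V^{[q]}\subseteq I$, then $P$ and $P'$ are both generic, and Theorem~\ref{thm:generic} gives a matching.

For the converse, let $Q_\chi$ be the projective $A_P$-module induced from a simple $kE$-module $\chi$, and write $1$ for the trivial module. We have $Q_1\cong kP$, and Frobenius reciprocity gives
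\[
\End(Q_1)\cong(kP)^E,\qquad\Hom(Q_\chi,Q_1)\cong\Hom_E(\chi,kP).
\]
Let $\chi\neq1$. A map $a\colon Q_\chi\to Q_1^{\oplus n}$ defines a minimal complex $C(a)$ in degrees $-1$ and $0$. The space $\Hom(C(a),Q_1[1])$ vanishes precisely when the components of $a$ generate $\Hom(Q_\chi,Q_1)$ over $\End(Q_1)$. The space $\Hom(C(a),C(a)[1])$ is a quotient of $\Hom(C(a),Q_1[1])^{\oplus n}$. All other positive self-extensions of $C(a)\oplus Q_1$ vanish for degree reasons.

Hence the least $n$ for which some $C(a)\oplus Q_1$ is presilting is the minimal number of generators of $\Hom_E(\chi,kP)$ over the local ring $(kP)^E$. Since $\Hom_E(\chi,-)$ is exact, this number is the multiplicity of $\chi$ in
\[
kP\big/\rad\bigl((kP)^E\bigr)kP\ \cong\ S/(I,V^{[q]}).
\]
Here we used that $S^E\to(kP)^E$ is surjective. The trivial module occurs exactly once in this quotient.

By properties (1) and (4), a matching preserves the least $n$ above. So the ideals $(I,V^{[q']})\subseteq(I,V^{[q]})$ have the same codimension and are equal. Comparing their components of degree $q$ gives $V^{[q]}\subseteq I$.
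\end{proof}

\subsection{Endomorphism rings}
Eisele \cite{Eis} compares Brauer graph algebras with different multiplicities by writing them as quotients of a single order of dimension one. In our situation there is a similar order, of higher dimension.

Choose generators $\psi_1,\dots,\psi_d$ of $\Hom_E(V,S)$ as an $S^E$-module. Let $\widehat S$ be the completion of $S$ at the origin, and put
\[
R=\widehat S[[t_1,\dots,t_d]]\Big/\Bigl(\sum_{i=1}^dt_i\psi_i(v)\ \Big|\ v\in V\Bigr),\qquad\mathcal A=R*_\alpha E,
\]
where $E$ fixes the $t_i$. If $P$ is generic, then by \eqref{eq:split} we have $\phi_P=\sum_ig_i\psi_i$ for some invariants $g_i$ without constant term. We denote by $\mathbf z_P$ the sequence of central elements $t_i-g_i$ of $\mathcal A$.

\begin{theorem}\label{thm:order}
Let $P$ be a generic group of type $V$ and let $T$ be a tilting complex over $A_P$. There is a module-finite $R^E$-algebra $\mathcal B$ such that $\mathcal B/(\mathbf z_P)\cong\End(T)$ and such that, for every generic $P'$ of type $V$, the algebra $\mathcal B/(\mathbf z_{P'})$ is the endomorphism ring of a tilting complex over $A_{P'}$ with the same terms as $T$.
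\end{theorem}
\begin{proof}
Let $P'$ be generic. By Lemma~\ref{lem:presentation} we have $R/(\mathbf z_{P'})\cong kP'$. So the $r$ defining equations of $R$, together with $\mathbf z_{P'}$, are a system of parameters in a regular local ring of dimension $r+d$, and hence a regular sequence. It follows that $\mathcal A$ is free of finite rank over its central subring $k[[\mathbf z_{P'}]]$, with $\mathcal A/(\mathbf z_{P'})\cong A_{P'}$.

Rickard \cite{Ric} proved that if an algebra is free of finite rank over a complete local noetherian ring, then every tilting complex over its reduction modulo the maximal ideal lifts to a tilting complex. Applying this over $k[[\mathbf z_P]]$, we lift $T$ to a tilting complex $\widetilde T$ over $\mathcal A$. Put $\mathcal B=\End(\widetilde T)$ and $T'=\widetilde T\otimes_{\mathcal A}A_{P'}$.

The complex $\Hom^\bullet(\widetilde T,\widetilde T)$ is a bounded complex of free $k[[\mathbf z_{P'}]]$-modules whose top cohomology is $\mathcal B$, in degree $0$. Top cohomology commutes with base change. So $T'$ is presilting and $\End(T')\cong\mathcal B/(\mathbf z_{P'})$. It generates because $\widetilde T$ does, and it is tilting because $A_{P'}$ is symmetric. By adjunction the numbers \eqref{eq:terms} agree for $T$, $\widetilde T$ and $T'$.
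\end{proof}

For example, let $V=kx$ and let $E\neq1$ act faithfully. Then $R=k[[x,t]]/(tx)$, and for $P$ cyclic of order $q$ we can take $\mathbf z_P=t-x^{q-1}$.

\section{Quotients of space groups}\label{sec:space}

Let $H$ now be an arbitrary finite group, of order $m$. Both Lemma~\ref{lem:presentation} and \eqref{eq:split} relied on coprimality. We avoid them by using a functorial resolution in place of $D_\phi$.

Let $T$ be a $\Z_pH$-lattice of rank $r$, and let $R=k[[T]]=\varprojlim k[T/p^nT]$. This is a power series ring in $r$ variables. We denote its maximal ideal by $\m$ and regard $T$ as a subgroup of $R^\times$. Fix a normalised $2$-cocycle $c$ of $H$ with values in $k^\times\times T$, and let $\alpha$ be its first component. If $L$ is another $\Z_pH$-lattice of rank $r$ and $\iota\colon L\to T$ is an injective homomorphism, we put
\[
A_\iota=k[T/\iota L]*_cH.
\]
This is a twisted group algebra of an extension of $H$ by $T/\iota L$. Its simple modules are those of $k*_\alpha H$.

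We first need invariant parameters. They come from a standard construction in invariant theory, due to Dade.

\begin{lemma}\label{lem:dade}
There is a regular sequence $\mathbf f=(f_1,\dots,f_r)$ of $H$-invariant elements of $\m$ with $\m^{r(m-1)+1}\subseteq(\mathbf f)$.
\end{lemma}
\begin{proof}
As $k$ is infinite, $\m/\m^2$ is not a finite union of proper subspaces. We can therefore choose $x_1,\dots,x_r\in\m$, one after the other, so that $h_1(x_1),\dots,h_r(x_r)$ is a basis of $\m/\m^2$ for all $h_1,\dots,h_r\in H$. Put $f_i=\prod_{h\in H}h(x_i)$.

The initial forms of the $f_i$ have degree $m$, and the origin is their only common zero. So they form a regular sequence in the associated graded ring of $R$, and the quotient by them vanishes in degree $N=r(m-1)+1$. Thus $\m^N\subseteq(\mathbf f)+\m^{N+1}$, and Nakayama's lemma gives $\m^N\subseteq(\mathbf f)$. In particular $\mathbf f$ is a system of parameters, hence a regular sequence.
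\end{proof}

\begin{proposition}\label{prop:congruence}
Let $\mathbf f$ be a regular sequence of $r$ invariant elements of $\m$. Let $q$ be a power of $p$ such that $qT$ maps trivially to $(R/(\mathbf f))^\times$. If two injective homomorphisms $\iota,\iota'\colon L\to T$ are congruent modulo $qT$, then there is a matching between $A_\iota$ and $A_{\iota'}$.
\end{proposition}
\begin{proof}
Put $\bar R=R/(\mathbf f)$ and $C=k[[L]]$, and let $\m_C$ be the maximal ideal of $C$. For a commutative $C$-algebra $U$ consider the normalised bar complex
\[
\BarC(U)=\bigoplus_{i\geq0}U\otimes\m_C^{\otimes i},
\]
where tensor products are over $k$ and the $i$-th summand has degree $-i$. It is a complex of free $U$-modules which computes $\Tor^C(U,k)$. The shuffle product makes it a graded-commutative dg algebra, functorially in the map $C\to U$; see \cite[Chapter~X]{Mac}. In particular $H$ acts on $\BarC(U)$ whenever $H$ acts on $U$ and $C\to U$ is equivariant.

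Make $R$ and $\bar R$ into $C$-algebras using $\iota$. Then $R$ is free over $C$ and $R\otimes_Ck=k[T/\iota L]$. So $\BarC(R)\to k[T/\iota L]$ is an equivariant quasi-isomorphism. Next, $K(\mathbf f;R)\to\bar R$ is a quasi-isomorphism, and it remains one after tensoring with the bounded above complex of free $R$-modules $\BarC(R)$. This gives an equivariant quasi-isomorphism of dg algebras $K(\mathbf f;\BarC(R))\to\BarC(\bar R)$. Altogether we have quasi-isomorphisms
\[
K(\mathbf f;A_\iota)\longleftarrow K(\mathbf f;\BarC(R))*_cH\longrightarrow\BarC(\bar R)*_cH,
\]
which commute with the projections onto $k*_\alpha H$.

The algebra on the right depends on $\iota$ only through the continuous homomorphism $C\to\bar R$. This homomorphism is determined by its restriction $L\to\bar R^\times$, and hence by $\iota$ modulo $qT$. So $\iota$ and $\iota'$ give the same algebra on the right. The $f_i$ are central and nilpotent in $A_\iota$ and in $A_{\iota'}$, and we conclude by Corollary~\ref{cor:criterion}.
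\end{proof}

In $R$ we have $t^q-1=(t-1)^q\in\m^q$ for all $t\in T$. By Lemma~\ref{lem:dade}, the proposition therefore applies to every power $q$ of $p$ with $q>r(m-1)$.

\begin{theorem}\label{thm:space}
Let $\Gamma$ be a profinite group with an open normal subgroup $T\cong\Z_p^r$ of index $m$. If $n'\geq n$ and $p^n>r(m-1)$, then there is a matching between $k[\Gamma/p^nT]$ and $k[\Gamma/p^{n'}T]$.
\end{theorem}
\begin{proof}
Let $H=\Gamma/T$ and let $c\in Z^2(H,T)$ describe the extension $\Gamma$. Apply Proposition~\ref{prop:congruence} with $L=T$ and $q=p^n$, taking for $\iota$ and $\iota'$ multiplication by $p^n$ and $p^{n'}$.
\end{proof}

\begin{example}
Let $H$ be any subgroup of the symmetric group $\mathfrak S_r$, permuting a basis $t_1,\dots,t_r$ of $T$. We may take for $\mathbf f$ the elementary symmetric polynomials in the $t_i-1$. Then $(t_i-1)^r\in(\mathbf f)$. So the poset $\tilt k[C_{p^n}\wr H]$ is the same for all $n$ with $p^n\geq r$. The two-term complexes over these groups were studied by Hiramae \cite{Hir}, using the same central elements.
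\end{example}

\begin{theorem}\label{thm:finite}
Fix $r$ and $m$. Consider the twisted group algebras $k_\alpha G$, where $G$ is a finite group with a normal abelian $p$-subgroup $P$ of rank at most $r$ and index at most $m$, and $\alpha$ is inflated from $G/P$. These algebras fall into finitely many classes such that there is a matching between any two members of a class. In particular only finitely many posets $\tilt k_\alpha G$ occur.
\end{theorem}
\begin{proof}
There are finitely many possibilities for $H=G/P$, and $H^2(H,k^\times)$ is finite. So we may fix $H$ and $\alpha$.

Let $\Omega$ be the cokernel of the differential from degree $3$ to degree $2$ in the normalised bar resolution of $\Z_p$ over $\Z_pH$. It embeds into the term of degree $1$, so it is a lattice. The classes of the symbols $[g|h]$ form a cocycle $c_0\in Z^2(H,\Omega)$. Every normalised $2$-cocycle with values in a $\Z_pH$-module is the image of $c_0$ under a module homomorphism.

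Put $T=\Omega\oplus(\Z_pH)^{\oplus r}$ and $c=(\alpha,c_0)$. Given $G$, we can choose a surjection $T\to P$ which takes $c_0$ to a cocycle describing $G$. If $\iota\colon L\to T$ is its kernel, then $k_\alpha G\cong A_\iota$.

The data $T$ and $c$ do not depend on $G$. So we can fix $\mathbf f$ and $q$ for them as in Proposition~\ref{prop:congruence}. By the Jordan--Zassenhaus theorem \cite[\S24]{CuR}, there are finitely many isomorphism classes of $\Z_pH$-lattices $L$ of the same rank as $T$. For each of them there are finitely many homomorphisms $L\to T/qT$. Proposition~\ref{prop:congruence} completes the proof.
\end{proof}

\section{Blocks with abelian defect groups}\label{sec:blocks}

\subsection{Posets of tilting complexes}
By a theorem of K\"ulshammer \cite{Kul}, a block with a normal abelian defect group $P$ is Morita equivalent to an algebra $kP*_\alpha E$. Here $E$ is the inertial quotient, a $p'$-group acting faithfully on $P/P^p$. Brou\'e's conjecture predicts that every block with abelian defect group is derived equivalent to its Brauer correspondent, and hence to such an algebra.

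\begin{corollary}
Consider the blocks with abelian defect groups which satisfy Brou\'e's conjecture, and attach to each of them the data $P$, $E$ and $\alpha$ of its Brauer correspondent.
\begin{enumerate}
\item If $P$ is generic, for instance if all its cyclic factors have order at least $|E|$, then the poset of tilting complexes of the block depends only on $E$, $\alpha$ and the module $k\otimes P/P^p$.
\item The blocks with defect groups of a given rank $r$ have only finitely many posets of tilting complexes.
\end{enumerate}
\end{corollary}
\begin{proof}
The poset is a derived invariant, so (1) is Theorem~\ref{thm:generic}. As $E$ embeds into $\GL_r(p)$, part (2) follows from Theorem~\ref{thm:finite}.
\end{proof}

\begin{example}
Let $p$ be odd, let $y$ be a power of another prime, let $e$ be the order of $y$ modulo $p$, and let $q$ be the $p$-part of $y^e-1$. Chuang and Rouquier \cite{ChR} proved Brou\'e's conjecture for $\GL_N(y)$. Thus a unipotent block of weight $w<p$ is derived equivalent to $k[(C_q\rtimes C_e)\wr\mathfrak S_w]$.

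Here $I\subseteq k[x_1,\dots,x_w]$ is generated by the elementary symmetric polynomials in the $x_i^e$, so $x_i^{ew}\in I$. Hence all such blocks with $q\geq ew$ and the same $e$ and $w$ have the same poset of tilting complexes. The inequality is automatic if $q>p$.
\end{example}

Below the threshold, even the abstract poset can change.

\begin{example}
Let $p=2$ and let $E=C_3$ act faithfully on $P=C_q\times C_q$. Then $S=k[x,y]$ and $I=(x^3,xy,y^3)$, so $P$ is generic exactly when $q\geq4$.

For $q=2$ we get the group algebra of the alternating group of degree four. This is the Brauer graph algebra of a triangle, and all intervals in its poset of tilting complexes are finite \cite{AAC}.

In general the quiver of $k[P\rtimes E]$ has arrows $x_i\colon i\to i+1$ and $y_i\colon i\to i-1$ for $i\in\Z/3$. If $q\geq4$, factoring out $x_2$, $y_1$ and $y_2$ leaves a path algebra of type $\widetilde A_2$. So there are infinitely many bricks, and by \cite{DIJ} the interval of two-term tilting complexes is infinite.
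\end{example}

\subsection{Perverse equivalences}
Let $A$ be a symmetric algebra with indecomposable projective modules $Q_1,\dots,Q_l$, and let $\pi\colon\{1,\dots,l\}\to\Z_{\geq0}$ be a function. Starting from $\bigoplus_iQ_i$, mutate successively at the sets $\{i\mid\pi(i)\geq j\}$ for $j=1,2,\dots$, and call the result $T_\pi=\bigoplus_iT_{\pi,i}$. Up to sign conventions, this is the tilting complex of the perverse equivalence with perversity $\pi$; see \cite{CrR,Rou}. Let $M_\pi(A)$ be the integer matrix which expresses the classes $[T_{\pi,i}]$ in terms of the $[Q_j]$.

\begin{corollary}
For every $\pi$, the terms of the complexes $T_{\pi,i}$ over $A_P$, and hence the matrix $M_\pi(A_P)$, are the same for all generic groups $P$ of type $V$.
\end{corollary}
\begin{proof}
The matching of Theorem~\ref{thm:generic} preserves terms, so it takes each $Q_i$ to the corresponding projective module. It also commutes with mutation.
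\end{proof}

The point is that the condition on $P$ does not involve $\pi$. If a block is perversely equivalent to the group ring of $P\rtimes E$ over a $p$-adic ring, then $M_\pi$ is, up to signs and transposition, the part of its decomposition matrix indexed by the characters of $E$. For Weyl groups the condition takes a simple form.

\begin{proposition}
Let $E$ be an irreducible Weyl group of rank $r$ and of order prime to $p$, with Coxeter number $h$. Let $P$ be the root lattice modulo $q$, where $q>1$ is a power of $p$. Then $P$ is generic if and only if $q\geq h$.
\end{proposition}
\begin{proof}
Since $p$ does not divide $|E|$, the invariant theory is the same as in characteristic zero. So $S^E$ is a polynomial ring on generators of degrees $d_1\leq\dots\leq d_r=h$, and the simple module $V$ occurs in $S/I$ only in the degrees $d_i-1$. If $q\geq h$, the equivariant map $V\to(S/I)_q$ induced by $\phi_P$ must be zero.

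If $q<h$, then $I_q$ lies in the ideal generated by the first $r-1$ basic invariants. That ideal has a non-trivial zero, so it cannot contain $v^q$ for all $v\in V$.
\end{proof}

In type $B_2$, for example, the only exponent which is not generic is $q=3$. This agrees with the work of Okuyama and Waki \cite{OW} on $\mathrm{Sp}_4(y)$ for odd primes $p$ dividing $y+1$. They found that one decomposition number equals $1$ when the $p$-part of $y+1$ is $3$, and equals $2$ otherwise.

\end{document}
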